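# An elementary proof of the Checcoli–Dill theorem on torsion fields of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Checcoli and Dill proved that the Galois subextensions of bounded exponent of the torsion field of an abelian variety over a number field all lie in an abelian extension of a single number field. We give a short proof that uses no large-image or independence theorem, no algebraic groups, and no result on the Burnside problem. The main step is a counting argument showing that, in a quotient of bounded exponent, the inertia groups at large primes commute with one another.

## 1. Introduction

**Theorem 1** (Checcoli–Dill [CD, Theorem 1]). *Let $A$ be an abelian variety over a number field $k$, and let $e\ge1$. There is a finite extension $M/k$, depending only on $A$, $k$ and $e$, such that $F\subseteq M^{\mathrm{ab}}$ for every field $F\subseteq k(A_{\mathrm{tors}})$ that is Galois over $k$ with group of exponent at most $e$.*

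### Previous proofs

I know of two proofs.

The original one [CD] uses Serre's independence and connectedness theorems and Wintenberger's theorem [Wi] that the integral $p$-adic monodromy groups are reductive for large $p$. It also uses the theorem of Serre, Wintenberger and Zywina that the Galois image has bounded index in these groups (see [Zy]). The last two results depend on Faltings's theorems. The proof then applies results of Borel–Tits, Lang and Steinberg on reductive groups over finite fields.

Gajda and Petersen [GP] gave a second proof, which also covers finitely generated base fields. They show that the Galois image becomes topologically finitely generated over an abelian extension of a number field. They then apply the Wilson–Zelmanov theorem that periodic compact groups are locally finite. Their finite generation result uses the Larsen–Pink structure theorem [LP], Artin's theorem on the orders of simple groups of Lie type, and the main results of [Pe]. The latter rely on Caruso's bound on tame inertia weights, on reductive envelopes of the mod $p$ images, and on Steinberg's theorem.

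### What is new

The contribution of this paper is a proof of Theorem 1 that does without this structure theory. It gives the following form of the theorem, which identifies $M$.

**Theorem 2.** *Let $n=2\dim A>0$ and $e\geq 1$, and let $c=c(n,e)$ be the explicit constant of §2. Let $S$ be the finite set of primes that are at most $c$, ramify in $k$, or lie below a place of bad reduction of $A$. Let $E/k$ be the maximal Galois subextension of $k(A_{\mathrm{tors}})/k$ of exponent dividing $e$. Let $M/k$ be the maximal subextension of $E/k$ unramified at all finite places not above $S$. Then $E/M$ is abelian and $M/k$ is finite.*

Theorem 1 follows by applying Theorem 2 with $e!$ in place of $e$; the case $A=0$ is trivial.

The extension $E/M$ is abelian because tame inertia elements commute modulo $e$-th powers. We prove this by linear algebra and counting (§2). The finiteness of $M/k$ comes from a descent on the index in Jordan's theorem (§3).

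### Results used

We quote four classical theorems. Each of them, or a generalization of it, already underlies the earlier proofs (see [Se2] and [Pe]).

**(H) Hermite–Minkowski.** A number field has only finitely many extensions of given degree that are unramified outside a given finite set of places.

**(J) Jordan** (see [Se2, Théorème 3′]). There is a constant $J(n)$ such that, for every prime $p$, every subgroup of $\mathrm{GL}_n(\mathbb F_p)$ of order prime to $p$ has an abelian subgroup of index at most $J(n)$.

For the other two, let $I\subseteq \mathrm{Gal}(\bar k/k)$ be an inertia group at a place of good reduction above a prime $p$ that is unramified in $k$. Let $\theta_d:I\to\mathbb F_{p^d}^\times$ be the fundamental character of level $d$, given by the action on $p^{1/(p^d-1)}$. It is surjective and factors through the tame quotient of $I$. If $d\mid s$, then $\theta_d=\theta_s^{(p^s-1)/(p^d-1)}$.

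**(G) Good reduction** [ST, Theorem 1]. The group $I$ acts trivially on the Tate module $T_\ell A$ for every prime $\ell\ne p$.

**(R) Raynaud** [Ra, Corollaire 3.4.4]. Each simple subquotient of the $I$-module $A[p]$ is a one-dimensional vector space over some $\mathbb F_{p^d}$, on which $I$ acts by $\theta_d^{\,a_0+a_1p+\dots+a_{d-1}p^{d-1}}$ with all $a_i\in\{0,1\}$.

We also use two textbook facts. A closed subgroup of $\mathrm{GL}_n(\mathbb Z_p)$ is a $p$-adic Lie group [Se1, Part II, Ch. V]. Every prime dividing the order of a finite group $X$ divides the order of $X/\Phi(X)$, where $\Phi(X)$ is the intersection of the maximal subgroups of $X$ [Hu, III.3].

## 2. Short matrices commute modulo $e$-th powers

Fix $n,e\ge 1$ and put
$$m=e\cdot(4n^2)!,\qquad D=(m-1)n^2,\qquad N=n^{2D},\qquad C=8^{2^N},\qquad c=CD+1 .$$
In this section $p>c$ is a prime and $\mathbb F=\overline{\mathbb F}_p$. In particular, $p>m$ and $p>C$.

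Call $x\in\mathrm{GL}_n(\mathbb F_p)$ **short** if there is an element $\theta\in\mathbb F^\times$, of order $r$ say, such that every eigenvalue of $x$ equals $\theta^a$ for some integer $a$ with $0\le a\le r/(p-1)$. In §4 we deduce from (R) that generators of tame inertia are short.

**Proposition 3.** *If $\Gamma\subseteq\mathrm{GL}_n(\mathbb F_p)$ is generated by short matrices, then every quotient of $\Gamma$ of exponent dividing $e$ is abelian.*

Call $g\in\mathrm{GL}_n(\mathbb F_p)$ **generic** if distinct eigenvalues of $g$ have distinct $m$-th powers. We first show that the conclusion holds whenever most elements of $\Gamma$ are generic. We then show that short generators force this.

We need a remark from linear algebra. Let $g$ be a square matrix over $\mathbb F$ with minimal polynomial $\prod_i(X-\lambda_i)^{k_i}$, where the $\lambda_i$ are distinct, and let $P\in \mathbb F[X]$. Comparing the degrees of the minimal polynomials of $g$ and $P(g)$ shows that $\mathbb F[P(g)]=\mathbb F[g]$ if and only if the $P(\lambda_i)$ are distinct and $P'(\lambda_i)\neq0$ whenever $k_i>1$. This has two consequences.

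**(a)** If $g$ is invertible, $p\nmid j$, and distinct eigenvalues of $g$ have distinct $j$-th powers, then $\mathbb F[g^j]=\mathbb F[g]$.

**(b)** If $g$ has size $n$, then the elements $h\in \mathbb F[g]$ with $\mathbb F[h]\ne\mathbb F[g]$ lie in a union of at most $n^2$ proper subalgebras. These subalgebras are defined by $P(\lambda_i)=P(\lambda_{i'})$ for $i<i'$, and by $P'(\lambda_i)=0$ for $k_i>1$.

**Lemma 4.** *If at least $3/4$ of the elements of a group $\Gamma\subseteq\mathrm{GL}_n(\mathbb F_p)$ are generic, then every quotient $\Gamma/K$ of exponent dividing $e$ is abelian.*

*Proof.* Let $\mathcal R$ be the set of algebras $\mathbb F[g]$ with $g\in\Gamma$ generic. The sets $\Gamma\cap R$, for $R\in\mathcal R$, are abelian subgroups that cover the generic elements. Hence
$$\sum_{R\in\mathcal R}|\Gamma\cap R|\ \ge\ \tfrac34|\Gamma|. \tag{1}$$

Let $R=\mathbb F[g]$ with $g\in\Gamma$ generic. Then $g^e\in K\cap R$, and by (a) each of $g^e,g^{2e},\dots,g^{4n^2e}$ generates the algebra $R$. So a proper subalgebra of $R$ meets $K\cap R$ in a subgroup of index greater than $4n^2$. By (b), at least $3/4$ of the elements $h\in K\cap R$ satisfy $\mathbb F[h]=R$. Such an $h$ determines $R$, so
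$$|K|\ \ge\ \tfrac34\sum_{R\in\mathcal R}|K\cap R|. \tag{2}$$

Suppose that $\Gamma/K$ is not abelian. Then the image of each $\Gamma\cap R$ in $\Gamma/K$ is a proper subgroup, so it has order at most $|\Gamma|/(2|K|)$. This means that
$$|K\cap R|\ \ge\ \frac{2|K|}{|\Gamma|}\,|\Gamma\cap R|.$$
Together with (1) and (2), this gives $|K|\ge\frac34\cdot2\cdot\frac34\,|K|=\frac98|K|$, a contradiction. ∎

**Lemma 5.** *Let a finite group $\Gamma$ act linearly on a vector space $W$ of dimension $N$. Suppose that every subspace that is not $\Gamma$-stable has at least $C=8^{2^N}$ distinct translates. Let $w\in W$, and let $U$ be a subspace that does not contain the orbit $\Gamma w$. Then $gw\in U$ for at most $1/4$ of the elements $g\in\Gamma$.*

*Proof.* Let $\mu(U)$ be the proportion of $g\in\Gamma$ with $gw\in U$. It is unchanged when $U$ is replaced by a translate. Put $t_d=8^{2^{N-d}}$ for $0\le d\le N$, so that $t_d\le C$ and $t_{d-1}=t_d^2$. We show by induction on $d$ that $\mu(U)\le 2/t_d$ whenever $\dim U\le d$ and $U\not\supseteq\Gamma w$. The case $d=N$ is the lemma.

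We may assume $\mu(U)>0$. Then $U$ contains some but not all points of the orbit, so it is not $\Gamma$-stable. In particular $d\geq1$. Choose $t=t_d$ distinct translates of $U$. The intersection of any two has dimension at most $d-1$ and does not contain $\Gamma w$, so by induction it has $\mu\le 2/t^2$. Inclusion–exclusion gives
$$1\ \ge\ t\,\mu(U)-\binom t2\frac2{t^2}\ \ge\ t\,\mu(U)-1 .$$
Hence $\mu(U)\le 2/t$. ∎

*Proof of Proposition 3.* For a matrix $g$ with eigenvalues $\lambda_1,\dots,\lambda_n$, counted with multiplicity, put
$$f(g)=\prod_{\zeta}\det\big(g\otimes1-\zeta\,(1\otimes g)\big)=\prod_\zeta\prod_{i,j}(\lambda_i-\zeta\lambda_j),$$
where $\zeta$ runs over the $m-1$ nontrivial $m$-th roots of unity in $\mathbb F$. An element $g\in\Gamma$ is generic if and only if $f(g)\neq0$. In particular $f(1)\ne0$.

The polynomial $f$ is homogeneous of degree $D$ in the entries of $g$. So $f(g)=L(g^{\otimes D})$ for some linear form $L$ on the $N$-dimensional space $W=\mathrm M_n(\mathbb F)^{\otimes D}$. Let $g\in\Gamma$ act on $W$ by left multiplication by $g^{\otimes D}$. We check the hypothesis of Lemma 5.

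Let $x\in\Gamma$ be short, with $\theta$ and $r$ as in the definition. Its eigenvalues on $W$ are products of $D$ eigenvalues of $x$, so they have the form $\theta^b$ with $0\le b\le Dr/(p-1)$. For $1\le j\le C$ we have $0\le jb<r$, because $CD<p-1$. So distinct eigenvalues have distinct $j$-th powers. By (a), $x$ acts on $W$ as a polynomial in $x^j$, and so every $x^j$-stable subspace is $x$-stable.

A subspace that is not $\Gamma$-stable is moved by some short generator $x$, and hence by each of $x,x^2,\dots,x^C$. It therefore has at least $C$ distinct translates.

Now apply Lemma 5 with $w=1^{\otimes D}$ and $U=\ker L$, noting that $w\notin U$. It shows that at least $3/4$ of the elements of $\Gamma$ are generic. Lemma 4 completes the proof. ∎

## 3. A finiteness lemma

Put
$$\mathcal G=\prod_{p\mid e}\mathrm{GL}_n(\mathbb Z_p)\times\prod_{p\nmid e}\mathrm{GL}_n(\mathbb F_p).$$
For a subgroup $H\subseteq\mathcal G$, write $H_p$ for its projection to the factor at $p$.

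**Lemma 6.** *Let $G\subseteq\mathcal G$ be a closed subgroup, and let $\varphi:G\to Q$ be a continuous surjection onto a profinite group of exponent dividing $e$. If $Q$ has only finitely many open subgroups of each index, then $Q$ is finite.*

*Proof.* Call a closed subgroup $H\subseteq G$ *admissible* if $\varphi(H)$ is open in $Q$ and $H_p=1$ for all $p\mid e$.

It suffices to find an abelian admissible $H$. Indeed, $\varphi(H)$ is then abelian of exponent dividing $e$. The kernels of its continuous characters are open of index at most $e$, and their intersection is trivial. By the hypothesis on $Q$ there are only finitely many of these kernels. So $\varphi(H)$ is finite, and hence so is $Q$.

*Step 1: admissible subgroups exist.* Let $G'\subseteq G$ be the open subgroup of elements whose component at $p$ is congruent to $1$ modulo $p$ for every $p\mid e$. For these primes $G'_p$ is a pro-$p$ group. So the projection $X$ of $G'$ to $\prod_{p\mid e}\mathrm{GL}_n(\mathbb Z_p)$ is the full product $\prod_{p\mid e}G'_p$.

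On the $p$-adic Lie group $G'_p$, the differential of the $e$-th power map at the identity is multiplication by $e$. By the inverse function theorem, the $e$-th powers form a neighbourhood of $1$ in $G'_p$, and the same then holds in $X$. So every continuous quotient of $X$ of exponent dividing $e$ is finite. For $H=\ker(G'\to X)$, the group $\varphi(G')/\varphi(H)$ is such a quotient. Thus $H$ is admissible.

*Step 2: minimal subgroups.* Call an admissible $H$ *minimal* if no proper closed subgroup of $H$ has the same image in $Q$. By Zorn's lemma and compactness, every admissible subgroup contains a minimal one.

Let $H$ be minimal and let $Y$ be a maximal subgroup of one of the finite groups $H_p$. Its preimage $\widetilde Y$ in $H$ is an open maximal subgroup, and $\varphi(\widetilde Y)\ne\varphi(H)$. Therefore
$$\widetilde Y\supseteq H\cap\ker\varphi. \tag{3}$$
In particular, $Y$ contains all $e$-th powers in $H_p$. So $H_p/\Phi(H_p)$ has exponent dividing $e$, and every prime factor of $|H_p|$ divides $e$. Since $H_p=1$ for $p\mid e$, the order of $H_p$ is prime to $p$ for every $p$. By (J), every $H_p$ has an abelian subgroup of index at most $J(n)$.

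*Step 3: descent.* Let $j$ be the least positive integer for which there is an admissible $H$ such that every $H_p$ has an abelian subgroup of index at most $j$. It exists by Steps 1 and 2. The condition on the $H_p$ passes to subgroups of $H$, so we may take $H$ minimal.

Suppose $j>1$. For each $p$ with $H_p$ nonabelian, choose an abelian subgroup $B_p\subset H_p$ of index at most $j$, and a maximal subgroup $Y_p$ of $H_p$ containing $B_p$. Then $[Y_p:B_p]\le j/2$. By (3), each $\widetilde Y_p$ is the preimage in $H$ of an open subgroup of $\varphi(H)$ of index at most $j$. By the hypothesis on $Q$, only finitely many of the $\widetilde Y_p$ are distinct.

Their intersection $H'$ is therefore open in $H$, and so it is admissible. Each $H'_p$ is either abelian or contained in $Y_p$, so it has an abelian subgroup of index at most $j/2$. This contradicts the choice of $j$. Hence $j=1$, and $H$ is abelian. ∎

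## 4. Proof of Theorem 2

Let $\rho:\mathrm{Gal}(\bar k/k)\to\mathcal G$ be given by the action on $T_pA$ for $p\mid e$ and on $A[p]$ for $p\nmid e$. Let $G$ be its image. The kernel of $\mathrm{Gal}(k(A_{\mathrm{tors}})/k)\to G$ lies in a product of pro-$p$ groups with $p\nmid e$, so it has trivial image in $\mathrm{Gal}(E/k)$. Thus $\mathrm{Gal}(E/k)$ is a quotient of $G$.

**The extension $M/k$ is finite.** It is Galois, and its group is a quotient of $G$ of exponent dividing $e$. By (H), this group has only finitely many open subgroups of each index. So it is finite by Lemma 6.

**The extension $E/M$ is abelian.** For each place $v$ of $\bar k$ above a prime $p\notin S$, choose an element $\sigma_v$ of the inertia group $I_v$ that lifts a topological generator of the tame quotient. Wild inertia is pro-$p$ and $p\nmid e$, so the image of $I_v$ in $\mathrm{Gal}(E/k)$ is generated by $\sigma_v|_E$. By the definition of $M$, the elements $\sigma_v|_E$ topologically generate $\mathrm{Gal}(E/M)$. It remains to show that they commute.

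By (G), the element $x_v=\rho(\sigma_v)$ lies in the single factor $\mathrm{GL}_n(\mathbb F_p)$ of $\mathcal G$. We claim that it is short. Put $s=n!$ and $\theta=\theta_s(\sigma_v)$, which has order $r=p^s-1$. By (R), each eigenvalue of $x_v$ is conjugate over $\mathbb F_p$ to an element
$$\theta_d(\sigma_v)^{a_0+a_1p+\dots+a_{d-1}p^{d-1}},\qquad d\le n,\quad a_i\in\{0,1\}.$$
Frobenius permutes the digits $a_i$ cyclically, so the eigenvalue itself has this form. The exponent is at most $(p^d-1)/(p-1)$, and $\theta_d(\sigma_v)=\theta^{r/(p^d-1)}$. So the eigenvalue is $\theta^a$ with $0\le a\le r/(p-1)$, as claimed.

Let $v$ and $v'$ be two such places. If they lie above different primes, then $x_v$ and $x_{v'}$ lie in different factors of $\mathcal G$, so they commute. If they lie above the same prime $p$, then $p>c$, and the image of $\langle x_v,x_{v'}\rangle$ in $\mathrm{Gal}(E/k)$ is abelian by Proposition 3. In both cases $\sigma_v|_E$ and $\sigma_{v'}|_E$ commute. This proves Theorem 2, and with it Theorem 1. ∎

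## 5. Sources of the ideas

The principle that Raynaud's bound makes tame inertia behave like a connected group is due to Serre; see [Wi]. Serre also uses the fact that inertia at $p$ lies in a single factor, and he combines (H) with (J), in [Se2].

Counting a finite linear group by the abelian subgroups through its generic elements, as in Lemma 4, goes back to Jordan's proof of his theorem (see [Br]) and also appears in [LP]. Lemma 5 is a quantitative version of Furstenberg's classical argument that a stationary measure for a strongly irreducible group gives no mass to proper subspaces.

Step 1 of Lemma 6 follows the treatment of small primes in [CD]. The statement of Lemma 6 is a special case of a theorem of Segal [Sg, Theorem 3.1], which Castillo [Ca] has applied to extensions of bounded exponent with restricted ramification. Segal's theorem contains the solution of the restricted Burnside problem, and it is not used here.
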